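# Horizontal norm relations by counting lattices modulo q − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Boumasmoud's horizontal norm relations for the special cycles attached to $U(n-1,1)\subset U(n,1)\times U(n-1,1)$. Modulo $q-1$, Hecke operators can be restricted to the lattices that split off a fixed line, and on those lattices Frobenius is a root of the Hecke polynomial. The resulting cycles have integer coefficients. With one more lemma of linear algebra, the same argument proves the relations for geometric Hecke correspondences.

## 1. Introduction

### 1.1 Setting

We recall the setting of [B].

**Cycles.** Let $E/F$ be a CM extension, $\mathbb A$ the finite adeles of $F$, and $n\ge2$. Let $W$ be a hermitian space of signature $(n-1,1)$ at one real place and positive definite at the others. Let $V$ be the orthogonal sum of $W$ and a totally positive line. Embed $H=U(W)$ diagonally in $G=U(V)\times U(W)$, and put $H'=SU(W)$. Let $\mathcal D_H\subset\mathcal D_G$ be the symmetric domains, consisting of negative lines and of pairs of negative lines respectively.

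Fix a neat level $K=K_V\times K_W$ and put $\mathbf X=G(\mathbb A)/K$. For $x\in\mathbf X$, the special cycle $\mathfrak z(x)$ is the image of $\mathcal D_H\times\{x\}$ in
$$\mathrm{Sh}_K(\mathbb C)=G(F)\backslash(\mathcal D_G\times\mathbf X).$$
Let $\mathcal Z$ be the set of these cycles, and extend $\mathfrak z$ to a surjection $\mathbb Z[\mathbf X]\to\mathbb Z[\mathcal Z]$.

Fix $g_0\in G(\mathbb A)$ and a finite set $S$ of finite places such that $K=K_S\times\prod_{v\notin S}K_v$. For $v\notin S$ we require that $E/F$ be unramified at $v$, that $K_v$ and $K_v\cap H(F_v)$ be hyperspecial, and that $g_{0,v}\in K_v$. Write $x_S=g_{0,S}K_S$, and let $o_v$ be the trivial coset in $X_v=G(F_v)/K_v$.

**Split places.** Let $\mathcal P$ be the set of places $v\notin S$ that split in $E$. Let $\mathcal N$ be the set of their squarefree products, including $1$. For $v\in\mathcal P$ choose $w\mid v$. Let $k=F_v=E_w$ have ring of integers $O$, maximal ideal $\mathfrak p=(\varpi)$, and residue field of order $q=q_v$. In suitable bases,
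$$G(k)=GL_{n+1}(k)\times GL_n(k),\qquad K_v=GL_{n+1}(O)\times GL_n(O),$$
and $H(k)=GL_n(k)$ acts on $k^n=\langle e_1,\dots,e_n\rangle$ and fixes $e_{n+1}$. So $X_v$ is the set of pairs of lattices $(L,M)$, with $L\subset k^{n+1}$ and $M\subset k^n$, and $o_v=(O^{n+1},O^n)$. Put
$$t(c)=\mathrm{diag}(c,1,\dots,1)\in H(k),\qquad \tau=t(\varpi).$$

**The Hecke polynomial.** Define
$$T_r(L,M)=\sum_{L/\tilde L\simeq(O/\mathfrak p)^r}(\tilde L,M),\qquad S_r(L,M)=\sum_{M/\tilde M\simeq(O/\mathfrak p)^r}(L,\tilde M),$$
where the sums run over sublattices. These operators commute with one another and with $G(k)$. Write $\sigma_r$ for the elementary symmetric functions. The Satake transforms of $T_r$ and $S_r$ are $q^{r(n+1-r)/2}\sigma_r(\alpha_1,\dots,\alpha_{n+1})$ and $q^{r(n-r)/2}\sigma_r(\beta_1,\dots,\beta_n)$ [G, §3].

The Hecke polynomial $P_v(z)$, called $H_w$ in [B], has Satake transform $\prod_{i,j}(z-q^{n-1/2}\alpha_i\beta_j)$. (The exponent $\langle\mu,\rho\rangle=n-\frac12$ is misprinted as $2n-1$ in [B, §4.3]. The examples there use the correct value.)

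Let $R$ be the polynomial with integer coefficients determined by
$$R\big(z;\,(\sigma_r(a))_r;\,(\sigma_r(b))_r\big)=\prod_{i=1}^{n+1}\prod_{j=1}^{n}(z-a_ib_j).\tag{1}$$
Taking $a_i=q^{n/2}\alpha_i$ and $b_j=q^{(n-1)/2}\beta_j$ gives
$$P_v(z)=R\big(z;\,(q^{r(r-1)/2}T_r)_r;\,(q^{r(r-1)/2}S_r)_r\big).\tag{2}$$
In [B, §3.5], Hecke operators act on $\mathbb Z[\mathcal Z]$ by $T\mathfrak z(x)=\mathfrak z(Tx)$. We call this the *formal* action.

**The Galois action.** Normalize the Artin map to send uniformizers to geometric Frobenius elements. The map $s\mapsto s/\bar s$ on ideles of $E$ identifies $U(1)(\mathbb A)/U(1)(F)$ with the Galois group of an abelian extension $E(\infty)/E$. Composing with the determinant gives $\mathrm{rec}:H(\mathbb A)\to\mathrm{Gal}(E(\infty)/E)$. Deligne's reciprocity law for connected components [D; M, §13], in the normalization of [B], says that the special cycles are defined over $E(\infty)$ and that
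$$\mathrm{rec}(h)\,\mathfrak z(x)=\mathfrak z(hx).\tag{3}$$

Let $Z^S$ be the group of central elements of $G(F)$ that lie in $K_v$ for all $v\notin S$. For $\mathfrak f\in\mathcal N$ put
$$J_S=H(F_S)\cap Z^Sg_{0,S}K_Sg_{0,S}^{-1},\qquad J_{\mathfrak f}=J_S\times\prod_{v\mid\mathfrak f}t(1+\mathfrak p_v)\times\prod_{v\notin S,\ v\nmid\mathfrak f}\big(K_v\cap H(F_v)\big).$$
Let $\mathcal K(\mathfrak f)$ be the fixed field of $\mathrm{rec}(J_{\mathfrak f})$. The open group $\det J_{\mathfrak f}$ is the group $U_{\mathfrak f}$ of [B, §3.9], so these finite extensions of $E$ are exactly the fields used there. If $v\in\mathcal P$ does not divide $\mathfrak f$, then $\det J_{\mathfrak f}\supset O^\times$. Hence $\mathcal K(\mathfrak f)$ is unramified at $w$, and its geometric Frobenius $\mathrm{Fr}_w$ is $\mathrm{rec}(\tau)$.

### 1.2 Results

**Theorem A.** *There are cycles $\xi_{\mathfrak f}\in\mathbb Z[\mathcal Z]$ defined over $\mathcal K(\mathfrak f)$, for $\mathfrak f\in\mathcal N$, such that $\xi_1=\mathfrak z(g_0K)$ and, for the formal Hecke action,*
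$$P_v(\mathrm{Fr}_w)\,\xi_{\mathfrak f}=\mathrm{Tr}_{\mathcal K(\mathfrak fv)/\mathcal K(\mathfrak f)}\,\xi_{\mathfrak fv}\qquad(v\in\mathcal P,\ v\nmid\mathfrak f).$$

This contains the main theorem of [B] (Theorem 1.3.2), which allows denominators and excludes finitely many more primes. Dividing the whole family by a constant gives the normalization of $\xi_1$ used in [B, §4.6].

We also prove two complements.

**Theorem B.** *For $v\in\mathcal P$, the image of $P_v(\tau)o_v$ in $\mathbb Z[H'(k)\backslash X_v]$ is divisible by $q-1$.*

After inverting $q$, this is the congruence stated as [B, Theorem 1.3.1]. The argument in [B, §4.5] gives it in the coarser quotient by $\det^{-1}(O^\times)$.

**Theorem C.** *Theorem A also holds, with another family of cycles, when the Hecke operators act as correspondences on algebraic cycles.*

This needs a separate statement because, as Shah [S] points out, the formal action need not agree with the action by correspondences.

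### 1.3 Earlier proofs and what is new

Boumasmoud's proof rests on his theory of $\mathbb U$-operators [B1] and his *seed relation* [B2], which says that a $\mathbb U$-operator is a root of the Hecke polynomial. He then computes the powers of that operator and the stabilizers of explicit double coset representatives.

The simplest earlier proof that I know is Zhao's [Z, §3.1], whose local argument applies to any split group. Zhao shortens the computation by noting that $\mathbb F_q^\times$ acts freely on the nontrivial terms of each power of the $\mathbb U$-operator. That proof still depends on the seed relation.

For the geometric action, Lai and Skinner [LS] proved the tame relations for étale cycle classes, using a Hecke cyclicity theorem and a zeta integral computation. Cai, Fan and Lai [CFL] gave a more general proof, using the relative Satake isomorphism and a refined Cartan decomposition for spherical varieties. Theorem C is a form of their result at the level of cycles.

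**What is new here is the proof.** Proposition 2 below takes the place of the $\mathbb U$-operators, the seed relation and the harmonic analysis. It needs only a count of orbits and a vanishing factor in (1). We do not classify double cosets or compute the Galois groups of the fields $\mathcal K(\mathfrak f)$. Sections 2 and 3 are the complete proof of Theorem A, and use nothing beyond §1.1. Section 4 proves the complements.

Three ideas have precedents. Acting by $\mathbb F_q^\times$ through the cocharacter $t$ appears in [Z], and specializing to $q=1$ appears in [CFL]. Restricting Hecke operators to fixed points is the idea behind the Brauer homomorphism of Treumann and Venkatesh [TV].

## 2. The local relation

Fix $v\in\mathcal P$ and drop it from the notation. We regard a function $f:X\to\mathbb Z$ as a possibly infinite sum $\sum f(x)\,x$, and write $[\Omega]$ for the sum of the elements of a subset $\Omega$. Hecke operators act on such sums, since a given pair occurs in $Tx$ for only finitely many $x$.

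Let $\pi$ be the coordinate projection onto $ke_1$. Call $(L,M)$ **adapted** if $\pi L\subset L$ and $\pi M\subset M$. For example, $o$ is adapted.

**Lemma 1.** *The group $t(O^\times)$ fixes every adapted pair. The stabilizer in $t(O^\times)$ of any other pair lies in $t(1+\mathfrak p)$, so its orbit has size divisible by $q-1$.*

*Proof.* We have $t(c)=1+(c-1)\pi$, which gives the first claim. If $t(c)$ fixes $(L,M)$ and $c-1$ is a unit, then $\pi=(t(c)-1)/(c-1)$ preserves $L$ and $M$. ∎

**Proposition 2.** *If $f:X\to\mathbb Z$ is invariant under $t(O^\times)$, then the coefficient of every adapted pair in $P(\tau)f$ is divisible by $q-1$.*

*Proof.* Write $\bar f$ for the restriction of $f$ to adapted pairs, reduced modulo $q-1$. For $T=T_r$ or $S_r$, let $\bar T$ be the operator on adapted pairs that keeps only the adapted terms of $T$.

The coefficient of an adapted pair $x$ in $Tf$ is the sum of $f(x')$ over those $x'$ for which $x$ occurs in $Tx'$. This finite set is stable under $t(O^\times)$. By Lemma 1, its non-adapted elements contribute a multiple of $q-1$. Thus $\overline{Tf}=\bar T\bar f$. Also $\overline{\tau f}=\tau\bar f$, since $\tau$ commutes with $\pi$. As $Tf$ and $\tau f$ are again invariant, we can iterate. Since $q\equiv1$, formula (2) gives
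$$\overline{P(\tau)f}=R\big(\tau;(\bar T_r)_r;(\bar S_r)_r\big)\,\bar f.$$

The adapted pairs are the pairs $(\mathfrak p^ie_1\oplus L',\ \mathfrak p^je_1\oplus M')$, where $L'$ and $M'$ are lattices in $\langle e_2,\dots,e_{n+1}\rangle$ and $\langle e_2,\dots,e_n\rangle$. Let $a$ raise $i$ by one, and let $b$ raise $j$ by one. Let $T'_r$ and $S'_r$ be the Hecke operators on $L'$ and $M'$, with $T'_0=S'_0=1$ and $T'_{n+1}=S'_n=0$. All these operators commute. In an adapted term of $T_r$ or $S_r$, the summand along $e_1$ is either unchanged or multiplied by $\varpi$. Hence
$$\tau=ab,\qquad \bar T_r=T'_r+aT'_{r-1},\qquad \bar S_r=S'_r+bS'_{r-1}.$$

Now $R\big(ab;(T'_r+aT'_{r-1})_r;(S'_r+bS'_{r-1})_r\big)$ is zero as a polynomial in $a,b,T'_r,S'_r$. To check this, substitute the algebraically independent elements
$$a=a_1,\quad b=b_1,\quad T'_r=\sigma_r(a_2,\dots,a_{n+1}),\quad S'_r=\sigma_r(b_2,\dots,b_n).$$
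By (1), the result is $\prod_{i,j}(a_1b_1-a_ib_j)=0$. ∎

Let $N=\sum_c t(c)$, where $c$ runs over representatives of $O^\times/(1+\mathfrak p)$.

**Corollary 3.** *There is $y\in\mathbb Z[X]$, fixed by $t(1+\mathfrak p)$, such that $P(\tau)o=Ny$.*

*Proof.* The finite sum $P(\tau)o$ is $t(O^\times)$-invariant. Write it as $\sum_x m_x[t(O^\times)x]$, with $x$ running over orbit representatives, and put
$$y=\sum_{x\text{ adapted}}\frac{m_x}{q-1}\,x+\sum_{x\text{ not adapted}}m_x\,[t(1+\mathfrak p)x].$$
This is integral by Proposition 2, and $Ny=P(\tau)o$ by Lemma 1. ∎

## 3. Proof of Theorem A

Take $y_v$ from Corollary 3 for each $v\in\mathcal P$, and set
$$\eta_{\mathfrak f}=\mathfrak z\Big(x_S\otimes\bigotimes_{v\mid\mathfrak f}y_v\otimes\bigotimes_{v\notin S,\ v\nmid\mathfrak f}o_v\Big).\tag{4}$$
The factors of $J_{\mathfrak f}$ outside $S$ fix this tensor. An element of $J_S$ acts on it as some element of $Z^S$ does, and rational central elements do not change special cycles. So, by (3), $\eta_{\mathfrak f}$ is defined over $\mathcal K(\mathfrak f)$.

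Let $v\in\mathcal P$ with $v\nmid\mathfrak f$. By (3) and Corollary 3,
$$P_v(\mathrm{Fr}_w)\,\eta_{\mathfrak f}=\sum_{c\in O^\times/(1+\mathfrak p)}\mathrm{rec}(t(c))\,\eta_{\mathfrak fv}.\tag{5}$$
Since $\det J_{\mathfrak f}=O^\times\cdot\det J_{\mathfrak fv}$, the map $c\mapsto\mathrm{rec}(t(c))$ is a surjection
$$O^\times/(1+\mathfrak p)\longrightarrow\mathrm{Gal}(\mathcal K(\mathfrak fv)/\mathcal K(\mathfrak f)).$$
Its kernel has order $d_{\mathfrak fv}/d_{\mathfrak f}$, where
$$d_{\mathfrak f}=\frac{\prod_{u\mid\mathfrak f}(q_u-1)}{[\mathcal K(\mathfrak f):\mathcal K(1)]}.$$
Since $d_1=1$, every $d_{\mathfrak f}$ is an integer by induction. The right side of (5) equals $(d_{\mathfrak fv}/d_{\mathfrak f})\,\mathrm{Tr}_{\mathcal K(\mathfrak fv)/\mathcal K(\mathfrak f)}\,\eta_{\mathfrak fv}$. Thus the cycles $\xi_{\mathfrak f}=d_{\mathfrak f}\,\eta_{\mathfrak f}$ have all the required properties. ∎

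## 4. The two complements

We return to the local notation of §2, so that $H'(k)=SL_n(k)$.

**Lemma 4.** *Suppose that $h\in H(k)$ fixes $x=(L,M)$ and is not unipotent on $M/\mathfrak pM$. Then $H'(k)x$ contains an adapted pair.*

*Proof.* The endomorphism $u=h-1$ of $k^{n+1}$ preserves $L$ and $M$, kills $e_{n+1}$, and has image in $k^n$. In each finite ring $\mathrm{End}(L/\mathfrak p^jL)$, the sequence $u^{m!}$ is eventually a constant idempotent. So $\varepsilon=\lim_m u^{m!}$ exists, and it is an idempotent with the same three properties as $u$. It is nonzero because $u$ is not nilpotent on $M/\mathfrak pM$.

The lattices $\varepsilon L$ and $\varepsilon M$ span the same nonzero space $\varepsilon k^n$. By the elementary divisor theorem, they are both diagonal in some basis. So a rank one projector $\rho$ of that space preserves both.

Then $\rho\varepsilon$ is a rank one projector that preserves $L$ and $M$, kills $e_{n+1}$, and has image in $k^n$. Hence $\rho\varepsilon=g\pi g^{-1}$ for some $g\in H(k)$. Replacing $g$ by $g\,t(\det g)^{-1}$, we may assume $g\in H'(k)$. The pair $g^{-1}x$ is adapted. ∎

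### 4.1 Proof of Theorem B

Let $\Omega$ be an $H'(k)$-orbit in $X$. We must show that the coefficients of $P(\tau)o=Ny$ on $\Omega$ add up to a multiple of $q-1$.

If $\Omega$ contains an adapted pair, it is stable under $t(O^\times)$, which normalizes $H'(k)$. The sum for $Ny$ is then $q-1$ times the sum for $y$.

Otherwise, consider the subgroup of $H'(k)$ formed by the $q-1$ matrices $\mathrm{diag}(c,c^{-1},1,\dots,1)$ with $c^{q-1}=1$. Its nontrivial elements have an eigenvalue not congruent to $1$, so it acts freely on $\Omega$ by Lemma 4. It also fixes $P(\tau)o$, which gives the claim. ∎

**Remark.** Theorem B shows that the integral cycles $[\mathcal K(\mathfrak f):\mathcal K(1)]^{-1}\prod_{v\mid\mathfrak f}P_v(\mathrm{Fr}_w)\,\xi_1$, all defined over $\mathcal K(1)$, also satisfy the formal relations. For applications to Euler systems one should use Theorem C.

### 4.2 Proof of Theorem C

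Following the idea of [LS] and [CFL], we label cycles by invariant functions in place of cosets.

**Corollary 5.** *There is a finite integral combination $y'$ of sums $[H'(k)x]$, fixed by $t(1+\mathfrak p)$, such that $P(\tau)[H'(k)o]=Ny'$.*

*Proof.* Put $H_0=\det^{-1}(O^\times)$ and $H_1=\det^{-1}(1+\mathfrak p)$ in $H(k)$. Since $H_0=H'(k)\,t(O^\times)$, every $H_0$-orbit is a finite union of $H'(k)$-orbits, and $H'(k)o=H_0o$. As $\tau$ normalizes $H_0$, we can write $P(\tau)[H_0o]$ as a finite sum $\sum m_\Omega[\Omega]$ over $H_0$-orbits.

If $\Omega$ contains an adapted pair, then $q-1$ divides $m_\Omega$ by Proposition 2, and $(q-1)[\Omega]=N[\Omega]$. Otherwise, choose $x\in\Omega$. By Lemma 4 its stabilizer lies in $H_1$, so $[\Omega]=N[H_1x]$. Adding these contributions gives $y'$. ∎

The group $H'$ is simply connected, absolutely almost simple, and noncompact at a real place. By strong approximation [M, §4], $H'(F)$ is dense in $H'(\mathbb A)$, so the two groups have the same orbits on $\mathbf X$. Define a linear map on finite combinations $\phi$ of orbit sums by
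$$\mathrm{cyc}\,[H'(\mathbb A)x]=\mathfrak z(x).$$
By (3), $\mathrm{cyc}(h\phi)=\mathrm{rec}(h)\,\mathrm{cyc}(\phi)$ for $h\in H(\mathbb A)$.

For $T=KgK$, let $T_*=p_{2*}p_1^*$ be the Hecke correspondence on cycles. Here $p_1,p_2:\mathrm{Sh}_{K\cap gKg^{-1}}\to\mathrm{Sh}_K$ are the projection and right translation by $g$.

**Lemma 6.** $T_*\,\mathrm{cyc}(\phi)=\mathrm{cyc}(T\phi)$.

*Proof.* As $K$ is neat, $p:\mathcal D_G\times\mathbf X\to\mathrm{Sh}_K(\mathbb C)$ is a covering with group $G(F)$. Pullback by $p$ is injective on cycles and turns $T_*$ into the operator $T$ on the factor $\mathbf X$. It therefore suffices to prove
$$p^*\mathrm{cyc}(\phi)=\sum_{\gamma\in G(F)/H'(F)}\gamma\,(\mathcal D_H\times\phi),$$
because the right side commutes with $T$.

Take $\phi=[H'(F)x]$. The left side is the sum of the distinct $G(F)$-translates of $\mathcal D_H\times\{x\}$. The right side is the sum of its translates by $G(F)/\mathrm{Stab}_{H'(F)}(x)$. So we must show that any $\gamma=(\gamma_1,\gamma_2)\in G(F)$ stabilizing $\mathcal D_H\times\{x\}$ lies in $H'(F)$.

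The element $\gamma_2^{-1}\gamma_1$ of $U(V)$ fixes every negative line of $W\otimes_E\mathbb C$. These lines form an open set, so it acts as a scalar $\lambda$ on $W$. It then acts as a scalar $\lambda'$ on the line $W^\perp$.

The numbers $\lambda$, $\lambda'$ and $\det\gamma_2$ are elements of $E$ of norm one to $F$. They lie in the group generated by the eigenvalues of $\gamma$ on $V\oplus W$. Since $\gamma$ lies in a conjugate of the neat compact group $K$, that group is torsion-free and consists of algebraic units. By Kronecker's theorem, units of $E$ of norm one to $F$ are roots of unity. Hence $\lambda=\lambda'=\det\gamma_2=1$, that is, $\gamma\in H'(F)$. ∎

Now replace (4) by
$$\eta_{\mathfrak f}=\mathrm{cyc}\Big([H'(F_S)x_S]\otimes\bigotimes_{v\mid\mathfrak f}y'_v\otimes\bigotimes_{v\notin S,\ v\nmid\mathfrak f}[H'(F_v)o_v]\Big).$$
Then $\eta_1=\mathfrak z(g_0K)$. Each $\eta_{\mathfrak f}$ is a combination of cycles $\mathfrak z(x)$ where $x$ has $S$-component $x_S$, and it is fixed by $\mathrm{rec}(J_{\mathfrak f})$ as in §3. Corollary 5 and Lemma 6 give (5) for the action by correspondences. The rest of §3 applies unchanged, and the cycles $\xi_{\mathfrak f}=d_{\mathfrak f}\,\eta_{\mathfrak f}$ prove Theorem C. ∎

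## References

[B] R. Boumasmoud, *General horizontal norm compatible systems*, arXiv:2106.12540.

[B1] R. Boumasmoud, *The ring of $\mathbb U$-operators: definitions and integrality*, arXiv:2106.12516.

[B2] R. Boumasmoud, *Seed relations for Eichler–Shimura congruences and Euler systems*, arXiv:2106.12527.

[CFL] L. Cai, Y. Fan and S. Lai, *Euler systems and relative Satake isomorphism*, arXiv:2410.18392.

[D] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki, exposé 389, Lecture Notes in Math. 244, Springer, 1971.

[G] B. Gross, *On the Satake isomorphism*, in Galois Representations in Arithmetic Algebraic Geometry, Cambridge Univ. Press, 1998.

[LS] S. Lai and C. Skinner, *Anti-cyclotomic Euler system of diagonal cycles*, arXiv:2408.01219.

[M] J. S. Milne, *Introduction to Shimura varieties*, Clay Math. Proc. 4, Amer. Math. Soc., 2005.

[S] S. W. A. Shah, *Explicit Hecke descent for special cycles*, arXiv:2310.01677.

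[TV] D. Treumann and A. Venkatesh, *Functoriality, Smith theory, and the Brauer homomorphism*, Ann. of Math. 183 (2016); arXiv:1407.2346.

[Z] R. Zhao, *Special cycles on orthogonal Shimura varieties*, arXiv:2111.07475.
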